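\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Plurality Problems and Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ balls has one of $c$ colors, and a query reveals whether two
balls have the same color. Gerbner, Katona, P\'alv\"olgyi and Patk\'os
bounded the number of non-adaptive queries needed to find a ball of the
strictly most frequent color, or to conclude that there is no such color. We
give a short proof of their theorem, in which one counting inequality
replaces the case analysis. The same inequality shows that for $n,c\ge3$ the
exact number is
$\lceil \frac n2(n-\lceil\frac{n-2}{c-1}\rceil)\rceil$, and it extends their
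upper bound to weighted balls.
\end{abstract}

\section{Introduction}

The majority and plurality problems of combinatorial search concern $n$ balls
whose colors are hidden from us. We may ask queries, each of which names two
balls and is answered by telling whether their colors agree. A color class is
a \emph{majority} class if it contains more than half of the balls, and a
\emph{plurality} class if every other class is smaller. The task is to name a
ball of such a class, or to state correctly that no such class exists.

For adaptive strategies, the majority problem was solved by Fischer and
Salzberg \cite{FS} when the number of colors is unrestricted, and by Saks and
Werman \cite{SW} for two colors. Aigner, De Marco and Montangero \cite{ADM}
proved that the adaptive plurality problem has linear complexity for any fixed
number of colors.

Non-adaptive strategies, in which all queries are chosen in advance, were
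studied by Aigner \cite{A} and by Chung, Graham, Mao and Yao \cite{CGMY}. The
latter gave quadratic lower and upper bounds for the plurality problem.
Gerbner, Katona, P\'alv\"olgyi and Patk\'os \cite{GKPP} then found the
asymptotics, and theirs is the only earlier proof of this result that we know
of. Subsequent work \cite{CGP,GLV,GV} treats queries of more than two balls.

\vskip 0.3truecm

We use the notation of \cite{GKPP}. When at most $c$ colors occur, $M^*_c(n)$
and $P^*_c(n)$ are the least numbers of non-adaptive queries that solve the
majority and the plurality problem, respectively. If the balls carry known
positive weights forming a multiset $S$, and classes are compared by total
weight, we write $P^*_c(S)$. The \emph{query graph} has the balls as vertices
and the queries as edges. A nonempty set of balls is \emph{connected} or
\emph{disconnected} according to the subgraph it induces. Two colorings are
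\emph{indistinguishable} if they give the same answer to every query.

\vskip 0.3truecm

Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.2]{GKPP}}]
\label{thm:main}
For all integers $n\ge1$ and $c\ge2$,
\[
\left\lceil\frac12\left(n-1-\frac{n-1}{c-1}\right)n\right\rceil
\le P^*_c(n)\le \frac{c-2}{2(c-1)}n^2+n .
\]
\end{theorem}

The upper bound is obtained in \cite{GKPP} from a Tur\'an graph with a cycle
added in each part. The answers are decoded there in several cases, depending
on how many color classes meet two parts and how many parts these classes
cover. We show by one inequality that \emph{any} query graph works in which
all sets of at least $n/(c-1)$ balls are connected. It is then enough to put
the balls on a circle and compare those that are close. Connectivity was
already the criterion in the treatment of majority problems in \cite{GKPP};
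the new point is that it also settles plurality, although the largest class
may have only about $n/c$ balls. For the lower bound we use the adversary of
\cite{GKPP}, with a choice of class sizes that needs no division into residue
classes modulo $c-1$.

A second look at the same inequality gives the exact answer.

\begin{theorem}
\label{thm:exact}
Let $n,c\ge3$ and $p=\lceil\frac{n-2}{c-1}\rceil$. A query graph solves the
plurality problem if and only if it is $(n-p)$-connected. Consequently,
$P^*_c(n)=\lceil n(n-p)/2\rceil$.
\end{theorem}

Section~\ref{sec:tools} contains our tools, and Section~\ref{sec:majo}
illustrates them on the majority problem. In Section~\ref{sec:plur} we prove
Theorems~\ref{thm:main} and~\ref{thm:exact} and treat weighted balls. The proof
of Theorem~\ref{thm:main} consists only of Observations~\ref{obs:union}
and~\ref{obs:circle}, Lemmas~\ref{lem:lower} and~\ref{lem:upper}, and a
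substitution. It uses no outside result.

\section{Tools}
\label{sec:tools}

Our first observation says where two indistinguishable colorings can differ.

\begin{observation}
\label{obs:union}
Let $A$ be a class of one coloring and $B$ a class of an indistinguishable
coloring. If $A$ and $B$ intersect and $A\ne B$, then $A\cup B$ is
disconnected.
\end{observation}

\begin{proof}
A ball of $A\cap B$ and a ball of $A\triangle B$ have the same color in
exactly one of the two colorings. Hence no query joins these two nonempty
sets.
\end{proof}

The second one is the standard fact about powers of cycles that underlies
Harary's construction \cite{H}.

\begin{observation}
\label{obs:circle}
Place the balls on a circle and compare each with the next $h\ge1$ balls (with
all other balls if $h\ge n$). This takes at most $hn$ queries, and every
disconnected set has at most $n-2h$ balls.
\end{observation}

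\begin{proof}
Cyclically consecutive members of a set $X$ are compared whenever the gap
between them contains fewer than $h$ balls. If all gaps but at most one are of
this kind, then a path passes through all of $X$. So a disconnected set misses
two gaps of at least $h$ balls each.
\end{proof}

For exact values, but not for Theorem~\ref{thm:main}, we also need Harary's
theorem itself. Recall that for $d<n$ a graph on $n$ vertices is
$d$-connected if every set of more than $n-d$ vertices is connected.

\begin{theorem}[Harary, \cite{H}]
\label{thm:harary}
For $2\le d<n$, the least number of edges of a $d$-connected graph on $n$
vertices is $\lceil dn/2\rceil$.
\end{theorem}

\section{Majority}
\label{sec:majo}

As a warm-up we derive the non-adaptive majority theorem of \cite{GKPP}. The
argument is theirs, reduced to what this case requires.

\begin{theorem}[{\cite[Theorem 1.1]{GKPP}}]
If $n\ge c\ge3$, then $M^*_c(n)=\lceil\lceil n/2\rceil n/2\rceil$.
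\end{theorem}

\begin{proof}
Suppose that a ball $x$ has $\lfloor n/2\rfloor$ non-neighbors. Color them
red, color $x$ red or blue, and color the rest green. The two colorings are
indistinguishable, and only the first has a majority class. So all degrees
must be at least $\lceil n/2\rceil$, which gives the lower bound.

For the upper bound, use Theorem~\ref{thm:harary} with $d=\lceil n/2\rceil$.
All sets of more than $n/2$ balls are then connected. By
Observation~\ref{obs:union}, a majority class of a coloring is also a class of
every indistinguishable coloring.
\end{proof}

\section{Plurality}
\label{sec:plur}

For $c=2$, Theorem~\ref{thm:main} says that $0\le P^*_2(n)\le n$, which holds
because a spanning path reveals the color classes. For $n\le2$ we have
$P^*_c(n)=\binom n2$, which lies between the two bounds. From now on let
$n,c\ge3$, and put
\[
p=\left\lceil\frac{n-2}{c-1}\right\rceil,
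\qquad\text{so that}\qquad 2\le 2p\le n-1\le (c-1)p+1 .
\]
We begin with the lower bound.

\begin{lemma}
\label{lem:lower}
If the query graph solves the plurality problem, then every set of $p+1$ balls
is connected.
\end{lemma}

\begin{proof}
Suppose that a set $U$ of $p+1$ balls splits into nonempty sets $X$ and $Y$
with no query between them. The number of balls outside $U$ is at least $p$
and at most $(c-2)p+1$. We can therefore color them with at most $c-2$ colors
so that one class $D$ has $p$ or $p+1$ balls and the others have at most $p$.
Using the two remaining colors, either make $U$ one class, or make $X$ and $Y$
two classes. These colorings are indistinguishable, but no output is correct
for both. Indeed, if $|D|=p$, then $U$ is the plurality class of the first,
while $U$ contains no plurality ball of the second. If $|D|=p+1$, then only
the second has a plurality class.
\end{proof}

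The next lemma is the heart of the upper bound.

\begin{lemma}
\label{lem:upper}
If every disconnected set has fewer than $n/(c-1)$ balls, then the query graph
solves the plurality problem.
\end{lemma}

\begin{proof}
Take two indistinguishable colorings, and let $A$ be any class of maximum size
among the classes of both. We show that $A$ is a class of each of them. This
suffices, since the answers then determine the list of largest classes.

Say that $A$ is a class of the first coloring, but is not one of the classes
$B_1,\dots,B_c$ of the second (some of which may be empty). As $|B_i|\le|A|$
for all $i$, no $B_i$ contains $A$. So $A$ meets two of them, say $B_1$ and
$B_2$. Bounding $|B_i\setminus A|$ by $|A|$ for $i\ge3$, we get
\begin{equation}
\label{eq:count}
n=|A|+\sum_{i=1}^c|B_i\setminus A|
\le |A\cup B_1|+|A\cup B_2|+(c-3)|A| .
\end{equation}
By Observation~\ref{obs:union}, the sets $A\cup B_1$ and $A\cup B_2$ are
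disconnected. Thus they, and hence also $A$, have fewer than $n/(c-1)$ balls.
The right-hand side of \eqref{eq:count} is then less than $n$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower}, in a query graph that solves the problem no ball has
$p$ non-neighbors. So every degree is at least $n-p>n-1-\frac{n-1}{c-1}$, and
summing the degrees gives the lower bound.

For the upper bound, apply Observation~\ref{obs:circle} with
$h=\lfloor\frac{c-2}{2(c-1)}n\rfloor+1$. There are at most
$hn\le\frac{c-2}{2(c-1)}n^2+n$ queries. Every disconnected set has at most
$n-2h<n/(c-1)$ balls, so Lemma~\ref{lem:upper} applies.
\end{proof}

\vskip 0.3truecm

To obtain the exact value we examine when \eqref{eq:count} is nearly tight.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If all sets of $p+1\ge2$ balls are connected, then so are all larger sets.
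Hence Lemma~\ref{lem:lower} shows that $(n-p)$-connectivity is necessary.

Conversely, assume that every disconnected set has at most $p$ balls. Take two
indistinguishable colorings, and call a class \emph{top} if it has maximum
size among the classes of both. If every top class belongs to both colorings,
then they have the same largest classes. Otherwise, let $A$ be a top class of
the first coloring that is not a class of the second, and define
$B_1,\dots,B_c$ as in the proof of Lemma~\ref{lem:upper}. Then $A\cup B_1$ and
$A\cup B_2$ have at most $p$ balls each.

The definition of $p$ gives $n\ge(c-1)(p-1)+3$. If $|A|\le p-1$, then
\eqref{eq:count} would give $n\le(c-1)(p-1)+2$. Therefore $|A|=p$ and
$B_1,B_2\subseteq A$. The $n-p\ge(c-2)(p-1)+2$ balls outside $A$ are covered
by $B_3,\dots,B_c$, each of size at most $p$, so two of these have size $p$.
Thus the second coloring has two top classes. The first has two as well:
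either it shares these two, or one of them is not a class of the first
coloring, and we repeat the argument with the colorings exchanged. So neither
coloring has a plurality class.

We have shown that indistinguishable colorings have the same plurality class
or have none, so the query graph solves the problem. As $2\le n-p<n$, the
formula for $P^*_c(n)$ follows from Theorem~\ref{thm:harary}.
\end{proof}

For three colors we recover the value $P^*_3(2k)=k(k+1)$, $k\ge2$, from
\cite[Theorem 4.2]{GKPP}. We also get
$P^*_3(2k+1)=\lceil(k+1)(2k+1)/2\rceil$ for $k\ge1$, which closes the gap left
there.

\vskip 0.3truecm

We end with weighted balls, for which \cite[Theorem 4.3]{GKPP} gives
$P^*_c(S)\le\frac{c-1}{2c}n^2+n-c$. Combining the balanced partitions and the
multipartite graphs used there with Lemma~\ref{lem:upper}, we can lower the
leading coefficient. The case of equal weights shows that the new coefficient
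is best possible.

\begin{theorem}
For $c\ge3$ and every multiset $S$ of $n$ positive weights,
$P^*_c(S)\le\frac{c-2}{2(c-1)}n^2+n$.
\end{theorem}

\begin{proof}
Write $w(X)$ for the weight of a set $X$ and $W$ for the total weight.
Lemma~\ref{lem:upper} and its proof remain valid word for word with $w(X)$ in
place of $|X|$ and $W$ in place of $n$.

Split the balls into possibly empty parts $V_1,\dots,V_{c-1}$ so that
$\sum_i w(V_i)^2$ is minimal. For every $v\in V_i$ we have
\[
w(V_i\setminus\{v\})\le\min_j w(V_j)\le W/(c-1),
\]
since otherwise moving $v$ to a lightest part would decrease the sum. Query
all pairs from different parts, and the edges of a spanning cycle in each part
(a single edge if the part has two balls). The number of queries is at most
\[
\frac12\Big(n^2-\sum_i|V_i|^2\Big)+n\le\frac{c-2}{2(c-1)}n^2+n .
\]
A set that meets two parts is connected, and so is a part with at most one
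ball removed. Hence a disconnected set lies in one part and misses at least
two of its balls. Its weight is therefore less than $W/(c-1)$, and the
weighted form of Lemma~\ref{lem:upper} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Aigner, Variants of the majority problem,
\emph{Discrete Appl. Math.} 137 (2004), 3--25.

\bibitem{ADM} M. Aigner, G. De Marco, M. Montangero, The plurality problem
with three colors and more, \emph{Theoret. Comput. Sci.} 337 (2005), 319--330.

\bibitem{CGP} H. Chang, D. Gerbner, B. Patk\'os, Finding non-minority balls
with majority and plurality queries, arXiv:1812.08850.

\bibitem{CGMY} F. Chung, R. Graham, J. Mao, A. Yao, Oblivious and adaptive
strategies for the majority and plurality problems, \emph{Algorithmica} 48
(2007), 147--157.

\bibitem{FS} M. J. Fischer, S. L. Salzberg, Finding a majority among $n$
votes, \emph{J. Algorithms} 3 (1982), 375--379.

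\bibitem{GKPP} D. Gerbner, G. O. H. Katona, D. P\'alv\"olgyi, B. Patk\'os,
Majority and plurality problems, \emph{Discrete Appl. Math.} 161 (2013),
813--818. Statements and their numbers are quoted from arXiv:1203.1398.

\bibitem{GLV} D. Gerbner, D. Lenger, M. Vizer, A plurality problem with three
colors and query size three, arXiv:1708.05864.

\bibitem{GV} D. Gerbner, M. Vizer, On non-adaptive majority problems of large
query size, \emph{Discrete Math. Theor. Comput. Sci.} 23(3) (2021), \#15.

\bibitem{H} F. Harary, The maximum connectivity of a graph,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962), 1142--1146.

\bibitem{SW} M. E. Saks, M. Werman, On computing majority by comparisons,
\emph{Combinatorica} 11 (1991), 383--387.

\end{thebibliography}
\end{document}
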